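\documentclass[prd,eqsecnum,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Order}{\mathcal{O}}

\allowdisplaybreaks

\begin{document}

\title{ADM canonical formalism for gravitating spinning objects to all orders in spin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Self-gravitating spinning objects with arbitrary spin-induced multipoles are brought into the canonical form of Arnowitt, Deser, and Misner to all orders in spin. Neither a post-Newtonian expansion nor coordinate conditions are used. As is customary for point-like sources, products of delta functions are dropped. The variables have standard Poisson brackets, the constraints are first class, and the supermomentum stays linear in spin. Through quadratic order in spin, an explicit super-Hamiltonian is found for which the canonical 3-metric is the induced metric of the slices and Dirac's constraint algebra is undeformed. This order is proved to be the highest possible: at cubic order the two properties are incompatible, whatever the multipole moments. As an application, the many-body ADM Hamiltonian at first order in the gravitational constant is given to all orders in the spins and momenta.
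\end{abstract}

\maketitle

\section{Introduction}

Point masses and fields of spin zero and one fit into the canonical formalism of Arnowitt, Deser, and Misner (ADM) \cite{ADM62} without any change of its structure, and the Dirac field can be included with the help of a triad \cite{K63}. Higher spins are more difficult. Schwinger observed that the commutator of two energy densities \cite{D62}, the flat-space remnant of the constraint algebra, acquires additional terms for fields of spin $\frac32$ \cite{S63}, see also \cite{BD67}. Classical spinning objects were implemented by Steinhoff, Sch\"afer, and Hergt \cite{SSH08}, to linear order in the single spins, to next-to-leading post-Newtonian order, and in a fixed gauge. These authors left open the higher orders and a gauge independent formulation. For the latter they expected that the constraint algebra would have to be extended.

At linear order in spin, the post-Newtonian restriction was removed by Steinhoff and Sch\"afer \cite{SS09}, see also \cite{SW10}. At quadratic order, ADM source terms have been obtained within the post-Newtonian approximation \cite{HSS10,S11}; for a review see \cite{SJ18}. Canonical variables for test bodies are known at linear \cite{K72,BRB09} and quadratic order \cite{VKSH16}, and covariant Hamiltonian descriptions are available too \cite{RID26}. Effective field theory \cite{LS15} has led to binary Hamiltonians at the third subleading order \cite{KLY22,MMPS22}, and scattering amplitudes to all orders in spin at first order in the gravitational constant \cite{CHKL20,LL23}. In those two approaches the gravitational field is eliminated in a fixed gauge. To our knowledge, constraints for self-gravitating objects beyond linear order in spin have not been given without a further approximation, and their algebra has not been determined.

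The present paper establishes three results.
\begin{enumerate}
\item For arbitrary curvature couplings there is an ADM formulation to all orders in spin, with standard Poisson brackets and first-class constraints. The source terms are Eqs.\ (\ref{hall}) and (\ref{hi}). Their algebra is Dirac's, up to structure functions supported on the objects, Eq.\ (\ref{algall}).
\item Through quadratic order in spin, and for any quadrupole constant, there is a formulation in which the canonical metric is the induced metric and Dirac's algebra holds unchanged. Its source term is Eq.\ (\ref{h2}).
\item No formulation with these two properties exists at cubic order in spin, for any multipole moments.
\end{enumerate}
The question raised in \cite{SSH08} thus has a sharp answer. The ADM structure survives through quadratic order and must be modified from cubic order on.

Several known methods enter. The canonical variables are constructed by Moser's homotopy argument \cite{M65}. The use of equations of motion inside an action is treated as a change of variables \cite{DS91}; for higher-curvature gravity without matter, a reduction to first-class form along such lines is given in \cite{GMZ24}. The relation between the constraint algebra and independence of the slicing is due to Teitelboim \cite{T73}, see also \cite{HKT76}. The third result is a classical counterpart of Schwinger's observation, here proved for all possible stress-energy tensors. Related restrictions on gravitational couplings follow from the commutativity of shocks \cite{KKSZ19}.

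Two conventions delimit our statements. First, we work with formal power series in a parameter $\epsilon$ that counts powers of spin, so convergence is not claimed. Second, we drop contact terms, i.e., local terms containing a product of two or more delta functions or of their derivatives. They vanish for distinct objects, and for a single object they are zero in dimensional regularization \cite{DJS01}. Equality up to contact terms is written $\doteq$. This is no test-body approximation, because the field equations are still to be solved nonlinearly. It does imply that the source terms of different objects simply add, so one object is displayed until Sec.\ \ref{appl}.

Section \ref{structure} recalls the ADM formalism and states the consistency conditions. The action is split in Sec.\ \ref{action} and made canonical in Sec.\ \ref{canon}. The constraint algebra is derived in Sec.\ \ref{algebra}. Sections \ref{quad} and \ref{nogo} treat the quadratic and the cubic order, and Sec.\ \ref{appl} contains the applications. Three calculations are deferred to the Appendices.

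We set $c=G=1$ and use signature $+2$. Spatial vectors are in boldface, and their products are formed with the 3-metric $\gamma_{ij}$. A semicolon or $\vv\nabla$ is the spatial covariant derivative. $R_{ij}$ and $G_{ij}$ are the Ricci and Einstein tensors of $\gamma_{ij}$, and spacetime curvature carries a prefix 4. For a symmetric tensor we write $Q(\vv A,\vv B)=Q_{ij}A^iB^j$ and $(\curl Q)_{ij}=\epsilon_i{}^{kl}Q_{lj;k}$.

\section{Structure of the formalism and consistency conditions\label{structure}}

With lapse $N$, shift $N^i$, and the usual surface term $E_{\rm ADM}$ \cite{RT74}, the Hamiltonian is
\be
H=\HH[N]-\HH_i[N^i]+E_{\rm ADM}\,,\qquad
\HH[N]=\HH^{\rm field}[N]+h[N]\,,\qquad
\HH_i[N^i]=\HH_i^{\rm field}[N^i]+h_i[N^i]\,.
\ee
Square brackets denote smearing over space, and $h$, $h_i$ are the matter parts. The field parts read
\be
\HH^{\rm field}=-\frac{1}{16\pi\sqrt\gamma}\left[\gamma R+\tfrac12(\gamma_{ij}\pi^{ij})^2-\pi_{ij}\pi^{ij}\right],\qquad
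\HH^{\rm field}_i=\frac{1}{8\pi}\gamma_{ij}\pi^{jk}{}_{;k}\,,
\ee
where $\pi^{ij}/16\pi$ is conjugate to $\gamma_{ij}$. On phase space, $K_{ij}$ is defined by $\pi^{ij}=-\sqrt\gamma(\gamma^{ik}\gamma^{jl}-\gamma^{ij}\gamma^{kl})K_{kl}$. We denote by $V_N$ the vector field generated by $\HH^{\rm field}[N]$, so that $V_N\gamma_{ij}=-2NK_{ij}$. Dirac's algebra is
\begin{align}
\{\HH[N],\HH[M]\}&=\HH_i[w^i]\,,\qquad w^i\equiv\gamma^{ij}(MN_{,j}-NM_{,j})\,,\label{D1}\\
\{\HH[N],\HH_i[M^i]\}&=\HH[M^iN_{,i}]\,,\qquad
\{\HH_i[N^i],\HH_j[M^j]\}=\HH_i[M^jN^i_{,j}-N^jM^i_{,j}]\,.\label{D2}
\end{align}
It is consistent to drop contact terms here, since their brackets with local functionals are again contact terms.

If $\gamma_{ij}$ is the metric induced on the slices of a spacetime, its evolution equation must be $\dot\gamma_{ij}=-2NK'_{ij}+2N_{(i;j)}$, with an extrinsic curvature $K'_{ij}$ that does not depend on lapse and shift. For the source terms this means
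\be\label{ultra}
\frac{\delta h[N]}{\delta K_{ij}(\vv x)}=N(\vv x)\,\frac{\delta h[1]}{\delta K_{ij}(\vv x)}\,,\qquad
\frac{\delta h_k[N^k]}{\delta K_{ij}(\vv x)}=0\,.
\ee
This is weaker than the condition of \cite{SSH08} that the sources be independent of $\pi^{ij}$. We call a formulation \emph{geometric} if it fulfills (\ref{D1})--(\ref{ultra}) up to contact terms.

\section{Action of a spinning object and its (3+1)-split\label{action}}

The object carries an orthonormal frame $(u,\Lambda_1,\Lambda_2,\Lambda_3)$ along its worldline $z^\mu$. Its spin vector is $s^\mu=s\Lambda_3^\mu$, with constant length $s$. We start from
\be\label{W}
W=\frac{1}{16\pi}\int d^4x\sqrt{-g}\;{}^4\!R+\int\theta\,,\qquad
\theta=\MM\,u_\mu dz^\mu+s\,\Lambda_{2\mu}\,{}^4\!D\Lambda_1^\mu\,.
\ee
This is the standard action for the Mathisson-Papapetrou-Dixon equations, with the covariant spin supplementary condition and the mass shell already solved \cite{BI75,VKSH16,SL26}. The multipoles are contained in the dynamical mass $\MM=m+\Order(\epsilon^2)$. At each order in $\epsilon$, it is an arbitrary scalar polynomial in $u^\mu$, $s^\mu$, the Riemann tensor, and covariant derivatives of the latter. Adiabatic tidal couplings are included if they are assigned an order $\epsilon^2$ or higher.

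Let $n^\mu$ be the unit normal of the slices, and write $mu^\mu=En^\mu+p^\mu$ with $E=\sqrt{m^2+\vv p^2}$. The boost from $u$ to $n$ takes $\Lambda_I$ into a spatial triad $\vv r_I$. We define
\be
\vv S=s\vv r_3\,,\qquad \vv v=\frac{\vv p}{E}\,,\qquad
\vv q=\frac{\vv S\times\vv p}{m}\,,\qquad \vv\xi=\frac{\vv q}{m+E}\,.
\ee
For vanishing shift, Appendix \ref{appA} gives $\theta=\theta_0+\beta-h_0[N]\,dt$, where
\begin{gather}
\theta_0=\vv p\cdot d\vv z+s\,\vv r_2\cdot D\vv r_1\,,\qquad
\beta=\vv b\cdot d\vv z+\vv\xi\cdot D\vv p\,,\label{forms}\\
\vv b=\left(\frac{\MM}{m}-1\right)\vv p-K\cdot\vv q\,,\qquad
h_0[N]=\frac{\MM}{m}NE-\vv q\cdot\vv\nabla N\,.
\end{gather}
All fields are taken at $\vv z$. The differential
\be
DA^i=dA^i+\Gamma^i_{jk}A^jdz^k+\tfrac12\gamma^{ij}A^k\,d\gamma_{jk}
\ee
is the spatial projection of ${}^4\!D$, with $d\gamma_{jk}$ the change of the metric at a fixed point. It preserves scalar products even when the metric varies.

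The mass $\MM$ contains higher time derivatives of the metric, which we now remove. Modulo the spacetime Ricci tensor and its derivatives, all normal and spatial components of $({}^4\nabla)^k\,{}^4\!R_{\mu\nu\rho\sigma}$ are tensors built from $\gamma_{ij}$, $K_{ij}$, and their spatial derivatives. For $k=0$ this follows from the Gauss and Codazzi equations and from ${}^4\!R_{ninj}=\gamma^{kl}\,{}^4\!R_{kilj}-{}^4\!R_{ij}$, where an index $n$ means contraction with $n^\mu$. For $k>0$ we use induction. A spatial derivative index can be commuted to the outermost position, at the cost of products of terms with smaller $k$. There it gives a spatial derivative of a component of order $k-1$, plus $K_{ij}$ times such components. If all derivative indices are normal, the Bianchi identity or its contraction trades the innermost one for a spatial index.

Replacing $\MM$ by the resulting function of $\gamma_{ij}$ and $K_{ij}$ changes the action by $\int d^4x\sqrt{-g}\;{}^4G^{\mu\nu}Y_{\mu\nu}$, with $Y_{\mu\nu}$ supported on the worldline. A shift of $g_{\mu\nu}$ proportional to $Y_{\mu\nu}$ cancels this change up to contact terms. Next we write the gravitational action in first-order form. It is quadratic in the difference between the extrinsic curvature and the phase-space function $K_{ij}$. Completing the square therefore allows us to use the latter in the matter action, again up to contact terms. We arrive at
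\be\label{W1}
W\doteq\int dt\left[\Theta\big(\pa_t+\ell(\vv N)\big)-\HH^{\rm field}[N]-h_0[N]-E_{\rm ADM}\right],\qquad
\Theta=\frac{1}{16\pi}\int d^3x\,\pi^{ij}d\gamma_{ij}+\theta_0+\beta\,.
\ee
Here $\pa_t$ is the velocity in the space of field and matter variables. The vector field $\ell(\vv N)$ drags the object along $\vv N$ and changes the fields by minus their Lie derivatives. This dependence on the shift is dictated by invariance under time-dependent spatial coordinate transformations.

\section{Source terms in canonical variables\label{canon}}

The form $\beta$ is what keeps (\ref{W1}) from being canonical. We remove it by deforming $\theta_\lambda=\theta_0+\lambda\beta$ from $\lambda=1$ to $\lambda=0$.

Let $X$ and $Y$ be commuting variations. Suppose that $X$ leaves the fields fixed and displaces the object by $\vv\zeta$, while $Y$ displaces it by $\vv\zeta'$ and changes $\gamma_{ij}$ by $-2Q_{ij}$. From $R_{ijkl}=-\epsilon_{ijm}\epsilon_{kln}G^{mn}$ and the variation of the Christoffel symbols one gets
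\be\label{struct}
D_X\vv\zeta'-D_Y\vv\zeta=Q\cdot\vv\zeta\,,\qquad
[D_X,D_Y]\vv A=\vv\varpi\times\vv A\,,\qquad
\vv\varpi=G\cdot(\vv\zeta\times\vv\zeta')+\curl Q\cdot\vv\zeta\,.
\ee
With $\vv p_\lambda=\vv p+\lambda\vv b$ and $\vv S_\lambda=\vv S+\lambda\,\vv p\times\vv\xi$, it follows that
\be\label{dtheta}
\begin{split}
d\theta_\lambda(X,Y)&=D_X\vv p_\lambda\cdot\vv\zeta'-D_Y\vv p_\lambda\cdot\vv\zeta+Q(\vv p_\lambda,\vv\zeta)+\vv S_\lambda\cdot\vv\varpi\\
&\quad+\lambda\,(D_X\vv\xi\cdot D_Y\vv p-D_Y\vv\xi\cdot D_X\vv p)-s^{-2}\vv S\cdot(D_X\vv S\times D_Y\vv S)\,.
\end{split}
\ee

We define $X_\lambda$ by demanding $d\theta_\lambda(X_\lambda,Y)=-\beta(Y)$ for all $Y$ that leave the fields fixed. Write $\vv\eta=D_X\vv p$, $\vv\chi=D_X\vv S$, and $U=\vv b\cdot\vv\zeta+\vv\xi\cdot\vv\eta$. Varying momentum, position, and spin in turn, we find
\be\label{moser}
\vv\zeta=\vv\xi+\lambda\left(D_X\vv\xi-\frac{\pa U}{\pa\vv p}\right),\qquad
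\vv\eta=-\vv b-\lambda\,(D_X\vv b-\vv\nabla U)-(G\cdot\vv S_\lambda)\times\vv\zeta\,,\qquad
\vv\chi=\lambda\,\vv S\times\frac{\pa U}{\pa\vv S}\,.
\ee
Here $D_X=\vv\zeta\cdot\vv\nabla+\vv\eta\cdot\pa_{\vv p}+\vv\chi\cdot\pa_{\vv S}$, and $\vv\zeta$, $\vv\eta$ are held fixed when $U$ is differentiated. Both $\vv\xi$ and $\vv b$ are $\Order(\epsilon)$. After $\vv\chi$ is inserted into the first two equations, each iteration therefore gains one power of $\epsilon$. Hence there is a unique solution, with $\vv\zeta,\vv\eta=\Order(\epsilon)$ and $\vv\chi=\Order(\epsilon^2)$.

Let $\Phi_\lambda$ be the flow
\be
\frac{d\vv z}{d\lambda}=\vv\zeta\,,\qquad \frac{D\vv p}{d\lambda}=\vv\eta\,,\qquad \frac{D\vv S}{d\lambda}=\vv\chi\,.
\ee
Its initial values at $\lambda=0$ are the new variables, and its final values at $\lambda=1$ are the old ones. The new position is called $\vv Z$, while we keep the letters $\vv p$ and $\vv S$. The flow preserves the spin length and does not involve lapse or shift. At linear order it gives $\vv z=\vv Z+\vv\xi$, so $\vv Z$ generalizes the Newton-Wigner position.

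Cartan's formula for $d(\Phi_\lambda^*\theta_\lambda)/d\lambda$ gives
\be
\Phi_1^*(\theta_0+\beta)=\theta_0+\rho+\text{exact}\,,\qquad
\rho=\int_0^1d\lambda\,\Phi_\lambda^*\big[\beta+d\theta_\lambda(X_\lambda,\cdot\,)\big]\,.
\ee
By the definition of $X_\lambda$, the form $\rho$ contains only differentials of the fields. Thus $16\pi\rho=\int d^3x\,(A^{ij}d\gamma_{ij}-B_{ij}d\pi^{ij})$, with distributions $A^{ij}$ and $B_{ij}$ supported at $\vv Z$. The field variables $\hat\gamma_{ij}=\gamma_{ij}+B_{ij}$ and $\hat\pi^{ij}=\pi^{ij}+A^{ij}$ absorb it:
\be
\Theta\doteq\frac{1}{16\pi}\int d^3x\,\hat\pi^{ij}d\hat\gamma_{ij}+\theta_0+\text{exact}\,,\qquad
\HH^{\rm field}[N](\gamma,\pi)\doteq\HH^{\rm field}[N](\hat\gamma,\hat\pi)-\rho(V_N)\,.
\ee
We drop the hats. To evaluate $\rho(V_N)$, we use (\ref{dtheta}) with $Q=NK$ and $\vv\zeta'=D_Y\vv p=D_Y\vv S=0$. The source of the Hamilton constraint, to all orders in spin, is then
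\be\label{hall}
h[N]=\Phi_1^*h_0[N]-\int_0^1d\lambda\,\Phi_\lambda^*\Big[NK(\vv p_\lambda,\vv\zeta)+\vv S_\lambda\cdot\curl(NK)\cdot\vv\zeta-\lambda\,\vv\zeta\cdot D_{V_N}\vv b\Big]\,.
\ee
It is linear in $N$ and contains no time derivatives.

Every step commutes with spatial coordinate transformations, and the exact terms are differentials of invariant functions. The shift therefore still enters as in (\ref{W1}), so $h_i[N^i]=\theta_0(\ell(\vv N))$. As $\ell(\vv N)$ gives $Dr_I^i=\gamma^{ij}N_{[j;k]}r_I^k$, we obtain
\be\label{hi}
h_i[N^i]=N^ip_i-\tfrac12S^{ij}N_{i;j}\,,\qquad S^{ij}=\epsilon^{ijk}S_k\,.
\ee
The supermomentum thus receives no correction beyond linear order in spin.

It remains to refer the spin to the symmetric triad $e_{(i)j}=(\sqrt{\gamma_{kl}}\,)_{ij}$, as in \cite{K63,SSH08,SS09}. The spin term of $\theta_0$ becomes the flat one plus $-\frac12S_{(j)(k)}\,\vv e_{(j)}\cdot D\vv e_{(k)}$. The latter is absorbed by
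\be\label{triad}
P_i=p_i-\tfrac12S_{(j)(k)}\,e_{(j)l}\,e^l_{(k);i}\,,\qquad
\pi^{ij}_{\rm can}=\pi^{ij}+16\pi\,\Pi^{ij}\delta(\vv x-\vv Z)\,,\qquad
\Pi^{ij}=-\tfrac12S_{(k)(l)}\,e_{(k)n}\frac{\pa e^n_{(l)}}{\pa\gamma_{ij}}\,.
\ee
Expressing the field parts through $\pi^{ij}_{\rm can}$ adds $2N\Pi^{ij}K_{ij}$ to $h[N]$ and $2\Pi^{ij}N_{i;j}$ to $h_i[N^i]$. These additions are understood whenever Poisson brackets are taken. The nonvanishing brackets are now
\be
\{Z^i,P_j\}=\delta^i_j\,,\qquad \{S_{(i)},S_{(j)}\}=\epsilon_{ijk}S_{(k)}\,,\qquad
\{\gamma_{ij}(\vv x),\pi^{kl}_{\rm can}(\vv x')\}=16\pi\,\delta^k_{(i}\delta^l_{j)}\,\delta(\vv x-\vv x')\,.
\ee
At linear order in spin, Eq.\ (\ref{hall}) gives
\be\label{h1}
h[N]=NE-m\,\vv\xi\cdot\vv\alpha+\Order(\epsilon^2)\,,\qquad \vv\alpha\equiv\vv\nabla N-NK\cdot\vv v\,.
\ee
This agrees with \cite{SS09} once the constraint given there is expressed through $\pi^{ij}_{\rm can}$.

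The construction uses three dimensions only for its vector notation. With the tensor $S_{ij}$ and the spatial Riemann tensor it holds in any dimension, as required for dimensional regularization.

\section{Algebra of the constraints\label{algebra}}

The relations (\ref{D2}) hold because $\HH_i$ generates spatial coordinate transformations and $\HH$ is a scalar density. The vacuum part of (\ref{D1}) holds as well. The failure of (\ref{D1}) is therefore, up to contact terms,
\be\label{C}
\mathcal C[N,M]=V_Mh[N]-V_Nh[M]+\{h[N],h[M]\}_{\rm m}-h_i[w^i]\,,
\ee
where the subscript m indicates the bracket of the matter variables.

Consider a family of slices in a given spacetime, depending on two parameters $\tau^A$, with lapses $N_A$ and shifts $N_A^i$. Suppose that in our variables the form $\theta$ of (\ref{W}) is the standard canonical one-form minus $h_Ad\tau^A$, up to an exact term, where $h_A=h[N_A]-h_i[N_A^i]$. The parameters and the matter variables span ten dimensions. But $d\theta$ is pulled back from the nine-dimensional manifold of $(z^\mu,u^\mu,s^\mu)$, so its fifth exterior power vanishes. Written out, this is
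\be\label{flat}
\pa_1h_2-\pa_2h_1-\{h_1,h_2\}_{\rm m}=0\,,
\ee
which expresses that the motion does not depend on the slicing.

Choose the family such that $N_1=N$, $N_2=M$, and $N_A^i=0$ on one slice. The normal changes by $\vv\nabla N_A$ along $\tau^A$. Equality of the mixed derivatives of the embedding thus gives $\pa_1N_2=\pa_2N_1$ and $\pa_1N_2^i-\pa_2N_1^i=-w^i$. The actual change of the data $(\gamma_{ij},K_{ij})$ along $\tau^1$ differs from $V_N$ only by a term $N\mathcal G_{ij}$ in the change of $K_{ij}$. Here $\mathcal G_{ij}=-{}^4G_{ij}+\frac12\gamma_{ij}\gamma^{kl}\,{}^4G_{kl}$. Equation (\ref{flat}) becomes
\be\label{key}
\mathcal C[N,M]+\int d^3x\,\mathcal G_{ij}\left(M\frac{\delta h[N]}{\delta K_{ij}}-N\frac{\delta h[M]}{\delta K_{ij}}\right)=0\,.
\ee

We first apply this to the formalism of Sec.\ \ref{canon}. In a vacuum spacetime the replacement made in $\MM$ is an identity, and the fields evolve by $V_N$. The supposition on $\theta$ is then fulfilled with (\ref{hall}) and (\ref{hi}). Consequently $\mathcal C$ vanishes whenever the data solve the vacuum constraints near $\vv Z$.

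At each order in $\epsilon$, $\mathcal C$ depends on finitely many derivatives of the fields at $\vv Z$. The vacuum constraints can be solved for $\gamma_{11,33}$ and $\pi^{i3}{}_{,3}$. They and their derivatives can therefore serve as part of the coordinates on the space of Taylor coefficients. By the Cauchy-Kovalevskaya theorem, every point of that space at which they vanish belongs to a local solution. Taylor's theorem now shows that $\mathcal C$ is a linear combination of $\HH^{\rm field}$, $\HH^{\rm field}_i$, and their derivatives at $\vv Z$. Replacing these by the full constraints costs only contact terms, so
\be\label{algall}
\{\HH[N],\HH[M]\}\doteq\HH_i[w^i]+\sum_{k\ge0}\Big(C_k[N,M]\cdot\nabla^k\HH+C^i_k[N,M]\cdot\nabla^k\HH_i\Big)_{\vv x=\vv Z}\,.
\ee
The coefficients $C_k$ and $C_k^i$ are local, and the sum is finite at each order in $\epsilon$. The constraints are first class, which completes the proof of the first result. The additional terms are supported on the object. They do not affect the surface integrals at infinity, so the global Poincar\'e algebra follows as in \cite{RT74}.

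Equation (\ref{key}) has a second consequence. For any data on a slice, $\mathcal G_{ij}$ can be prescribed at will by choosing the surrounding spacetime. Let $h$ and $h_i$ be spatially covariant, with $h_i$ independent of $K_{ij}$. If (\ref{key}) holds for all $\mathcal G_{ij}$, then $\mathcal C=0$, and setting $M=1$ in the integrand gives (\ref{ultra}). The converse is immediate. Therefore \emph{a formulation is geometric if and only if its source terms, which depend only on the data of the slice, fulfill (\ref{flat}) in every spacetime, vacuum or not.}

\section{Geometric formulation to quadratic order in spin\label{quad}}

We now take the spin-induced quadrupole,
\be
\MM=m-\frac{C}{2m}\,{}^4\!R_{\mu\nu\rho\sigma}u^\mu s^\nu u^\rho s^\sigma+\Order(\epsilon^3)\,,
\ee
where $C=1$ for black holes. By the criterion just found, we must reach canonical form without using the field equations. So we return to (\ref{W}) with an arbitrary metric and change the matter variables only.

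Move the object along the spatial geodesic $\vv z=\exp_{\vv Z}(\sigma\vv\xi)$, $0\le\sigma\le1$, transporting $\vv p$ and $\vv r_I$ in parallel. Equations (\ref{struct}) and (\ref{dtheta}), together with $\vv p\cdot\vv\xi=0$, give
\be
\frac{d}{d\sigma}\theta_0(\pa_t)=-\vv\xi\cdot D_t\vv p+NK(\vv p,\vv\xi)+\vv S\cdot\vv\varpi\,,\qquad
\frac{d}{d\sigma}(\vv\xi\cdot D_t\vv p)=(\vv p\times\vv\xi)\cdot\vv\varpi\,,
\ee
where $\vv\varpi=G\cdot(\vv\xi\times\dot{\vv z})+\curl(NK)\cdot\vv\xi$. Integration yields the exact identity
\be\label{shift}
\big[\theta_0(\pa_t)+\vv\xi\cdot D_t\vv p\big]_{\sigma=1}=\theta_0(\pa_t)\big|_{\sigma=0}+\int_0^1d\sigma\,\big[NK(\vv p,\vv\xi)+\vv S_\sigma\cdot\vv\varpi\big]\,.
\ee
We then take $\vv p-K\cdot\vv q$ as the new momentum. This makes the action canonical at linear order, with the Hamiltonian (\ref{h1}).

The remaining terms of order $\epsilon^2$ are at most linear in the matter velocities, and the coefficients of these velocities are independent of the lapse. The velocities may be replaced by their lowest-order values
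\be\label{eom}
\dot{\vv Z}=N\vv v\,,\qquad D_t\vv p=-E\vv\alpha\,,\qquad D_t\vv S=-\frac{(\vv p\times\vv\alpha)\times\vv S}{m+E}\,.
\ee
Indeed, the difference is cancelled by a lapse-independent change of $\vv Z$, $\vv p$, and $\vv S$ of order $\epsilon^2$, whose other effects are $\Order(\epsilon^3)$. The quadrupole also contributes a term $\dot K_{ij}$, multiplied by a function of $\vv p$ and $\vv S$. We integrate it by parts and use (\ref{eom}) once more.

The calculation is carried out in Appendix \ref{appB}. With
\be
\vv\Sigma=\vv S+\vv p\times\vv\xi\,,\qquad
F^{ij}=\left(m+\frac E2\right)\xi^i\xi^j+\frac{C}{2E}\Sigma^i\Sigma^j\,,
\ee
the result is
\be\label{h2}
\begin{split}
h[N]&=NE-m\,\vv\xi\cdot\vv\alpha-F^{ij}\big[N_{;ij}-v^k(NK_{ij})_{;k}\big]\\
&\quad+\frac1E\big[m\vv S-(m+E)\vv\Sigma\big]\cdot\curl(NK)\cdot\vv\xi+\frac CE\,\vv q\cdot\curl(NK)\cdot\vv\Sigma\\
&\quad+\frac{N}{2E}\Big[G(\vv\Sigma,\vv\Sigma)-G(\vv S,\vv S)+|K\cdot\vv q|^2-K(\vv v,\vv q)^2\Big]\\
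&\quad+\frac{CN}{2E}\Big[G(\vv q,\vv q)-\kappa_q+|K\cdot\vv\Sigma|^2-2K(\vv\Sigma,\vv q\times K\cdot\vv v)-K(\vv v,\vv v)K(\vv\Sigma,\vv\Sigma)\Big]+\Order(\epsilon^3)\,,
\end{split}
\ee
where $m^2\kappa_q=K(\vv p,\vv p)K(\vv S,\vv S)-K(\vv p,\vv S)^2$. The supermomentum is (\ref{hi}), and the variables with standard brackets follow from (\ref{triad}).

No field equation was used, and $g_{\mu\nu}$ was not redefined. The $\Order(\epsilon^3)$ terms of $\theta$ can be treated in the same manner and change the Hamiltonian only at that order. So (\ref{flat}) holds through $\Order(\epsilon^2)$ in every spacetime. By Sec.\ \ref{algebra}, the formulation is geometric to this order, which is the second result.

There are two checks. First, (\ref{ultra}) is visible in (\ref{h2}): all terms with derivatives of $K_{ij}$, and all products of $K_{ij}$ with derivatives of $N$, have combined into derivatives of $NK_{ij}$. Second, in a vacuum spacetime one can subtract $d(F^{ij}K_{ij})/dt$ from (\ref{h2}), using (\ref{eom}) and (\ref{Ruu}). One obtains
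\be
NE(\vv p')-m\,\vv\xi(\vv p')\cdot\vv\nabla N+\frac{N}{2E}\,{}^4\!R_{\mu\nu\rho\sigma}\left[\tfrac14\hat S^{\mu\nu}\hat S^{\rho\sigma}-(C-1)u^\mu s^\nu u^\rho s^\sigma\right],\qquad
\vv p'=\vv p+mK\cdot\vv\xi(\vv p')\,,
\ee
with $\hat S^{\mu\nu}$ the Newton-Wigner spin tensor. This is the test-body Hamiltonian of \cite{VKSH16} for a tetrad adapted to the slices.

\section{Obstruction at cubic order in spin\label{nogo}}

We no longer assume any particular action. Let $h$ and $h_i$ be real and local functions of the fields and of $\vv Z$, $\vv P$, $\vv S$, where formal series in the number of derivatives are allowed. We require only that on flat data they give the Poincar\'e generators of a free particle with mass $m>0$ and spin $s>0$. We show that such a formulation cannot be geometric. Assume that it is, so that (\ref{flat}) holds in every spacetime.

\subsection{The stress-energy tensor}

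Perturb the Minkowski metric by $\delta g_{\mu\nu}$ with compact support. Let $\tau^1$ run through a foliation, and let $\tau^2$ change the foliation. At first order, (\ref{flat}) reads
\be
\pa_1\delta h_2+\{\delta h_2,h_1\}_{\rm m}=\pa_2\delta h_1+\{\delta h_1,h_2\}_{\rm m}\,.
\ee
The left side is a total derivative along the free motion. Hence the integral
\be
-\int d\tau^1\,\delta h_1\equiv\frac12\int d^4x\,T^{\mu\nu}\delta g_{\mu\nu}\,,
\ee
evaluated on a free motion, does not depend on the foliation. In particular it is the same in all inertial frames, so $T^{\mu\nu}$ is a Poincar\'e covariant symmetric tensor. If $\delta g_{\mu\nu}$ is pure gauge, it amounts to a deformation of the foliation in flat space. Then $\delta h_1$ is itself a total derivative by (\ref{flat}), so $T^{\mu\nu}$ is conserved.

Lapse and shift enter the first-order coupling directly, and the shift also enters through $\delta K_{ij}=N_{(i,j)}$. On flat data we therefore have
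\be
T^{00}[N]=h[N]\,,\qquad T^{0i}[N_i]=h_i[N^i]-\int d^3x\,N_{i,j}\frac{\delta h[1]}{\delta K_{ij}}\,.
\ee
On the same data, $V_N\gamma_{ij}=0$ and $V_NK_{ij}=-N_{,ij}$. With (\ref{ultra}), the equation $\mathcal C=0$ turns into the Dirac-Schwinger relation
\be\label{DS}
\{T^{00}[N],T^{00}[M]\}_{\rm m}=T^{0i}[MN_{,i}-NM_{,i}]\,.
\ee
We have to show that no conserved covariant $T^{\mu\nu}$ fulfills it in every frame.

In the rest frame, with the center of mass at the origin, write $\int d^3x\,e^{\vv\kappa\cdot\vv x}T^{\mu\nu}=m\,t^{\mu\nu}(\vv\kappa)$ and $\vv a=\vv S/m$. Conservation means $\kappa_it^{i\mu}=0$. For a slice whose normal has velocity $\vv V$ in this frame, define
\be
f(\vv\kappa)=t^{00}-2t^{0i}V_i+t^{ij}V_iV_j\,,\qquad f_A=f(\vv\kappa_A)\,.
\ee
Appendix \ref{appC} shows that, for $\vv\kappa_1\cdot\vv\kappa_2=0$ and $\vv\Delta=\vv\kappa_2-\vv\kappa_1$, Eq.\ (\ref{DS}) becomes
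\be\label{rest}
\begin{split}
&\vv a\cdot(\vv\kappa_1\times\vv\kappa_2)f_1f_2+f_1\,\vv\kappa_1\cdot\vv{\mathcal B}f_2-f_2\,\vv\kappa_2\cdot\vv{\mathcal B}f_1+[f_1,f_2]\\
&\qquad=\Big[(1-\vv V^2)\Delta_i(t^{ij}V_j-t^{0i})+(\vv\Delta\cdot\vv V)f\Big]_{\vv\kappa=\vv\kappa_1+\vv\kappa_2}\,.
\end{split}
\ee
Here $[f,g]=\vv a\cdot(\pa_{\vv a}f\times\pa_{\vv a}g)$ and $\vv{\mathcal B}=-\pa_{\vv V}+\vv V(\vv V\cdot\pa_{\vv V}-1)$. The equation is an identity between polynomials in $\vv V$.

\subsection{Inconsistency of the Dirac-Schwinger relation}

The terms of $t^{\mu\nu}$ of degree zero and one in $\vv\kappa$ are fixed by conservation and by the Poincar\'e generators. A divergence-free polynomial vector is of the form $\vv\kappa\times(\cdots)$. A divergence-free symmetric tensor quadratic in $\vv\kappa$ gives a quadratic form in $\vv\kappa\times\vv V$. All coefficients must be invariant under rotations about $\vv a$. With $l=\vv V\cdot(\vv a\times\vv\kappa)$, the general solution is thus $f=1-l+f^{(2)}+\Order(\kappa^3)$, where
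\be
f^{(2)}=c_1(\vv a\cdot\vv\kappa)^2+c_2\vv\kappa^2+c_3(\vv a\cdot\vv\kappa)\,l+c_4\vv V\cdot\big(\vv\kappa\times(\vv a\times\vv\kappa)\big)+c_5l^2+c_6(\vv\kappa\times\vv V)^2\,.
\ee
Of the cubic terms we need only those of $-2t^{0i}$,
\be
\vv j=-\big[c_7(\vv a\cdot\vv\kappa)^2+c_8\vv\kappa^2\big]\vv a\times\vv\kappa+c_9(\vv a\cdot\vv\kappa)\,\vv\kappa\times(\vv a\times\vv\kappa)\,.
\ee
The $c_i$ are real and may depend on $m$ and $s$. They comprise the multipole moments and all improvement terms. Neither parity nor time-reversal invariance has been assumed.

Take $\vv\kappa_1=(k_1,0,0)$, $\vv\kappa_2=(0,k_2,0)$, and $\vv V=(V_1,V_2,0)$. We extract from (\ref{rest}) the coefficient of $k_1^2k_2^2$ and keep its part even in $\vv V$. On the left side we need $l_1=k_1a_3V_2$, $l_2=-k_2a_3V_1$, and
\begin{align}
f_1^{(2)}/k_1^2&=c_1a_1^2+c_2+V_2(c_3a_1a_3+c_4a_2)+V_2^2(c_5a_3^2+c_6)\,,\\
f_2^{(2)}/k_2^2&=c_1a_2^2+c_2+V_1(c_4a_1-c_3a_2a_3)+V_1^2(c_5a_3^2+c_6)\,.
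\end{align}
On the right side only $\vv j$ contributes. Its first two components are $(-k_2\psi,k_1\psi)$, with
\be
\psi=-a_3\big[c_7(\vv a\cdot\vv\kappa)^2+c_8\vv\kappa^2\big]+c_9(\vv a\cdot\vv\kappa)(a_2k_1-a_1k_2)\,,
\ee
and the even part of the right side is $[k_1k_2-(k_1^2+k_2^2)V_1V_2]\psi$.

The only term quartic in $\vv V$ comes from $\vv{\mathcal B}$ and equals $-a_3V_1V_2(V_1^2+V_2^2)(c_5a_3^2+c_6)$. Therefore $c_5=c_6=0$. Put $a_\perp^2=a_1^2+a_2^2$ and use $[a_1a_3,a_2a_3]=a_3(a_3^2-a_\perp^2)$. What remains is
\be
\begin{split}
&4c_1^2a_1a_2a_3+V_1V_2a_3\big[c_1a_\perp^2+2c_2-a_3^2-c_3^2(a_3^2-a_\perp^2)-c_4^2\big]\\
&\qquad=-2c_7a_1a_2a_3+c_9(a_2^2-a_1^2)+V_1V_2a_3\big[c_7a_\perp^2+2c_8\big]\,.
\end{split}
\ee
This must hold for all directions of $\vv a$. The terms without $\vv V$ give $c_7=-2c_1^2$. In the other terms we insert $a_3^2=\vv a^2-a_\perp^2$ and compare the coefficients of $a_\perp^2$, which gives $c_7=1+c_1+2c_3^2$. Hence
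\be\label{contra}
2c_1^2+c_1+1+2c_3^2=0\,.
\ee
For real coefficients the left side is at least $7/8$. This contradiction arises among terms cubic in the spin, and it proves the third result.

Equation (\ref{contra}) does have the complex solution $c_1=\frac12$, $c_3=-i$, with $c_7=-\frac12$. These are the coefficients of $f=e^{i\vv a\cdot\vv\kappa}(1-i\vv a\cdot\vv\kappa-l)$, a pole-dipole source on the complex worldline displaced by $i\vv a$ \cite{NW74}. The components of that position commute, so the appearance of this solution supports the calculation.

The formalism of Sec.\ \ref{canon} avoids the obstruction because its canonical metric differs from $g_{ij}$ on the objects and its algebra is (\ref{algall}). The proof does not cover objects with further internal degrees of freedom. Nor does it decide whether (\ref{D1}) alone can be kept when (\ref{ultra}) is given up.

\section{Applications\label{appl}}

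We return to the all-order formalism and number the objects by $a$. The ADM transverse-traceless gauge is
\be
\gamma_{ij}=(1+\phi/8)^4\delta_{ij}+h_{ij}^{\rm TT}\,,\qquad \pi^{ii}_{\rm can}=0\,.
\ee
Solving the constraints reduces the phase space to $\vv Z_a$, $\vv P_a$, $\vv S_a$, $h^{\rm TT}_{ij}$, and $\pi^{ij}_{\rm TT}$, with Hamiltonian $H_{\rm ADM}=-\frac{1}{16\pi}\int d^3x\,\Delta\phi$. Translations and rotations preserve the gauge and the symmetric triad. The matter parts of their Noether charges are therefore $\sum_a\vv P_a$ and $\sum_a(\vv Z_a\times\vv P_a+\vv S_a)$, to all orders in spin.

For weak fields the flow can be integrated in closed form. On flat data, (\ref{moser}) gives $\vv\zeta=\vv\xi$ and $\vv\eta=\vv\chi=0$, and we have $\vv\xi\cdot D_{V_N}\vv b=N_{,ij}\xi^iq^j$. After an integration by parts in $\lambda$, Eq.\ (\ref{hall}) becomes
\be\label{twopoint}
h[N]=(m+E)\,N(\vv Z)-m\,N(\vv Z+\vv\xi)\,.
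\ee
For any multipole moments, the flat energy density is thus that of two point masses. At first order in the fields, (\ref{moser}) gives
\be
\vv\eta=-\frac{d(\lambda\vv b)}{d\lambda}+\lambda\vv\nabla(\vv b\cdot\vv\xi)-(G\cdot\vv S_\lambda)\times\vv\xi
\ee
along the segment $\vv Z+\lambda\vv\xi$. The energy changes by $\vv v\cdot\int_0^1d\lambda\,\vv\eta$, and $V_1K_{ij}=R_{ij}-\frac14\delta_{ij}R$. Inserting this into (\ref{hall}), we find
\be\label{hlin}
\begin{split}
h[1]&=E+\Big[\frac mE(\MM-m)+K(\vv q,\vv v)\Big]_{\vv Z+\vv\xi}
-\int_0^1d\lambda\,\Big\{K(\vv p,\vv\xi)+\vv S_\lambda\cdot\big[G\cdot(\vv\xi\times\vv v)+\curl K\cdot\vv\xi\big]\\
&\qquad+\lambda\,q^i\xi^j\big(R_{ij}-\tfrac14\delta_{ij}R+v^kK_{ij,k}\big)\Big\}_{\vv Z+\lambda\vv\xi}\,.
\end{split}
\ee
In the first term, $E=(m^2+\gamma^{ij}p_ip_j)^{1/2}$ is taken at $\vv Z$, with $p_i$ from (\ref{triad}).

These formulas allow a direct test of (\ref{algall}) to all orders in spin. Setting $K_{ij}=-N_{,ij}$ in (\ref{hlin}) gives $V_Nh[1]=m\vv v\cdot[\vv\nabla N(\vv Z)-\vv\nabla N(\vv Z+\vv\xi)]$ on flat data. With (\ref{twopoint}) it follows that
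\be
\{h[N],h[1]\}_{\rm m}-V_Nh[1]=\vv p\cdot\vv\nabla N(\vv Z)=h_i[N_{,i}]\,,
\ee
which is $\mathcal C[N,1]=0$.

On the constraint surface, $H_{\rm ADM}$ equals $\HH[1]+E_{\rm ADM}$, where the part of $\HH^{\rm field}$ linear in the fields cancels the surface term. Counting all fields as first order in the gravitational constant, we obtain to that order
\be\label{HADM}
H_{\rm ADM}=\sum_ah_a[1]+\frac{1}{16\pi}\int d^3x\left[\pi^{ij}_{\rm can}\pi^{ij}_{\rm can}+\tfrac14(h^{\rm TT}_{ij,k})^2-\tfrac18(\phi_{,i})^2\right].
\ee
Here $\pi^{ij}_{\rm can}=\pi^{ij}_{\rm TT}+\tilde\pi^{ij}$, and the linearized constraints give
\begin{gather}
\phi=4\sum_a\left[\frac{m_a+E_a}{|\vv x-\vv Z_a|}-\frac{m_a}{|\vv x-\vv Z_a-\vv\xi_a|}\right],\\
\tilde\pi^{ij}=\tilde\pi^i_{,j}+\tilde\pi^j_{,i}-\tfrac12\delta_{ij}\tilde\pi^k_{,k}-\tfrac12\Delta^{-1}\tilde\pi^k_{,ijk}\,,\qquad
\tilde\pi^i=2\sum_a\left(P_{ai}+\tfrac12S_{a(i)(j)}\pa_j\right)\frac{1}{|\vv x-\vv Z_a|}\,.
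\end{gather}
Self-terms are regularized as usual. Equation (\ref{HADM}) holds for any number of objects and to all orders in their spins and momenta, with the radiative degrees of freedom retained. It extends to spinning objects the Hamiltonian from which the closed-form result of \cite{LSB08} is derived. The conservative binary dynamics at this order is known in other variables \cite{CHKL20,LL23}, and we claim no new coefficient for it.

\appendix

\section{Split of the spin term\label{appA}}

Put $\vv w=\vv p/m$, $w^0=E/m$, and $w_I=\vv w\cdot\vv r_I$. The boosted frame is $\Lambda_I=r_I+w_Io$, with $o=n+w/(1+w^0)$. One has $o\cdot o=-2/(1+w^0)$ and $r_I\cdot o=-\Lambda_I\cdot o=w_I/(1+w^0)$. The normal changes by the spatial vector $\vv\nu=\vv\nabla N\,dt-K\cdot d\vv z$. For a spatial vector it holds ${}^4\!DA=DA+n\,(\vv A\cdot\vv\nu)$. Therefore
\begin{align}
\Lambda_2\cdot{}^4\!Dr_1&=\vv r_2\cdot D\vv r_1+w_2\Big(\frac{\vv w\cdot D\vv r_1}{1+w^0}-\vv\nu\cdot\vv r_1\Big)\,,\\
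(\Lambda_2\cdot o)\,dw_1&=-\frac{w_2(\vv r_1\cdot D\vv w+\vv w\cdot D\vv r_1)}{1+w^0}\,,\qquad
w_1\Lambda_2\cdot{}^4\!Do=w_1\,\vv r_2\cdot\Big(\vv\nu+\frac{D\vv w}{1+w^0}\Big)\,.
\end{align}
Adding these three terms gives
\be
s\,\Lambda_2\cdot{}^4\!D\Lambda_1=s\,\vv r_2\cdot D\vv r_1+\vv q\cdot\vv\nu+\vv\xi\cdot D\vv p\,.
\ee
Together with $mu_\mu dz^\mu=\vv p\cdot d\vv z-NE\,dt$, this is the split used in Sec.\ \ref{action}.

\section{Terms quadratic in spin\label{appB}}

We insert (\ref{shift}) into the Lagrangian and expand around $\vv Z$. By (\ref{struct}), $\dot{\vv z}=\dot{\vv Z}+D_t\vv\xi+NK\cdot\vv\xi+\Order(\epsilon^2)$. Through first order, the Lagrangian is
\be
\theta_0(\pa_t)-NE+m\,\vv\xi\cdot\vv\nabla N+NK(\vv p,\vv\xi)-K(\vv q,\dot{\vv Z})\,.
\ee
For $C=0$ the second-order terms are
\be
\begin{split}
L_2&=\left(m+\frac E2\right)\xi^i\xi^jN_{;ij}+\tfrac12p^i\xi^j\xi^k(NK_{ij})_{;k}-q^i\dot Z^j\xi^kK_{ij;k}\\
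&\quad+\tfrac12(\vv S+\vv\Sigma)\cdot\vv\varpi-K(\vv q,D_t\vv\xi)-NK(\vv q,K\cdot\vv\xi)\,.
\end{split}
\ee
The redefinition of the momentum changes $\vv\xi$ by $\delta\vv\xi=\vv S\times(K\cdot\vv\xi)/m-\vv\xi\,K(\vv v,\vv\xi)$. It produces the further second-order terms
\be
L_2'=-\frac{N}{2E}\big[|K\cdot\vv q|^2-K(\vv v,\vv q)^2\big]-\frac NmK(\vv v,\vv S\times K\cdot\vv q)+NK(\vv q,K\cdot\vv\xi)+\delta\vv\xi\cdot(m\vv\nabla N+NK\cdot\vv p)\,.
\ee
Equations (\ref{eom}) imply
\be\label{dots}
\dot E=-\vv p\cdot\vv\alpha\,,\qquad D_t\vv\xi=\frac{\vv\alpha\times\vv S+\vv p\,(\vv\xi\cdot\vv\alpha)}{m+E}\,,\qquad D_t\vv\Sigma=\vv q\times\vv\alpha\,.
\ee
The last two terms of $L_2$ and the last three of $L_2'$ then add up to $-K(\vv q,\vv v)\,\vv\xi\cdot\vv\nabla N$, because all triple products cancel. Thus
\be
\begin{split}
L_2+L_2'&=\left(m+\frac E2\right)\big[\xi^i\xi^jN_{;ij}-\xi^iv^j\xi^k(NK_{ij})_{;k}\big]-\frac{N}{2E}\big[|K\cdot\vv q|^2-K(\vv v,\vv q)^2\big]\\
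&\quad+\tfrac12(\vv S+\vv\Sigma)\cdot\big[NG\cdot(\vv\xi\times\vv v)+\curl(NK)\cdot\vv\xi\big]\,.
\end{split}
\ee
Now use $\vv\xi\times\vv v=(\vv S-\vv\Sigma)/E$ and $\xi^iv^j\xi^kQ_{ij;k}=\xi^i\xi^jv^kQ_{ij;k}+(\vv\xi\times\vv v)\cdot\curl Q\cdot\vv\xi$. Reversing the overall sign gives the second-order terms of (\ref{h2}) without $C$.

The quadrupole contributes $-Nm(\MM-m)/E$ to the Lagrangian. We have $u\wedge s=n\wedge\Sigma+w\wedge S$. The Gauss, Codazzi, and Ricci equations then give, in any spacetime,
\be\label{Ruu}
N\,{}^4\!R_{\mu\nu\rho\sigma}u^\mu s^\nu u^\rho s^\sigma=\Sigma^i\Sigma^j(\dot K_{ij}+N_{;ij})+N\big[|K\cdot\vv\Sigma|^2-2\vv q\cdot\curl K\cdot\vv\Sigma-G(\vv q,\vv q)+\kappa_q\big]\,.
\ee
Along the worldline, $D_tK_{ij}=\dot K_{ij}+\dot Z^kK_{ij;k}+2NK_{ik}K^k_j$. Dropping a total derivative and using (\ref{dots}), we may therefore replace
\be
\frac{\Sigma^i\Sigma^j\dot K_{ij}}{2E}\;\to\;-\frac{1}{2E}\Big[2K(\vv\Sigma,\vv q\times\vv\alpha)+(\vv v\cdot\vv\alpha)K(\vv\Sigma,\vv\Sigma)+N\Sigma^i\Sigma^jv^kK_{ij;k}+2N|K\cdot\vv\Sigma|^2\Big]\,.
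\ee
The parts with $\vv\nabla N$ complete $v^k(NK_{ij})_{;k}$ and $\curl(NK)$. This yields the terms of (\ref{h2}) proportional to $C$.

\section{Energy-density bracket in the rest frame\label{appC}}

Let $\vv y=\vv Z+\vv\xi$ be the covariant center, $u^\mu$ the four-velocity, and $a^\mu=s^\mu/m$. At $\vv P=0$ their nonvanishing brackets are
\be
m\{y^i,y^j\}=m\{a^i,a^j\}=\epsilon_{ijk}a^k\,,\qquad m\{y^i,u^j\}=\delta_{ij}\,,\qquad m\{y^i,a^0\}=a^i\,.
\ee
So $m\{y^i,\cdot\,\}$ acts on $u^\mu$ and $a^\mu$ as a boost.

Take the hyperplane $n\cdot x=0$, and smear the energy density with $e^{k\cdot x}$, where $k\cdot n=0$. Since $T^{\mu\nu}$ is constant along $u^\mu$, the result is
\be
\frac{m}{\Gamma}\,e^{\kappa\cdot y}\,t^{\mu\nu}(\kappa)\,n_\mu n_\nu\,,\qquad \Gamma=-n\cdot u\,,\qquad \kappa=k+\frac{k\cdot u}{\Gamma}\,n\,.
\ee
In the rest frame, $n=\Gamma(1,\vv V)$, and this equals $m\,e^{\vv\kappa\cdot\vv y}\,\Gamma f$ with $\vv\kappa=\vv k-k^0\vv V$. We evaluate the bracket at $\vv y=0$.

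The factor $\Gamma f$ is a Lorentz scalar. Boosting $u$ and $a$ in the direction $i$ is therefore equivalent to the inverse boost of $k$ and $n$,
\be
\delta k^0=-k_i\,,\qquad \delta k_j=-\delta_{ij}k^0\,,\qquad \delta V_j=-\delta_{ij}+V_iV_j\,,\qquad \delta\Gamma=-\Gamma V_i\,.
\ee
It follows that $\delta\vv\kappa=\kappa_i\vv V$, and so
\be
m\{y^i,\Gamma f\}=\Gamma\,(\mathcal B_i+\kappa_i\vv V\cdot\pa_{\vv\kappa})f\,.
\ee
In the bracket of two energy densities, the second term is multiplied by $\vv\kappa_1\cdot\vv\kappa_2$ and drops out. The left side of (\ref{DS}) is then $m\Gamma^2$ times the left side of (\ref{rest}).

On the right side of (\ref{DS}), the momentum density $-T^{\mu\nu}n_\nu$ is smeared with $(k_1-k_2)_\mu e^{(k_1+k_2)\cdot x}$. Because $k=\kappa+(\kappa\cdot n)n$, this gives
\be
\frac m\Gamma\big[\Delta_\mu+(\Delta\cdot n)n_\mu\big]t^{\mu\nu}n_\nu=m\big[\Delta_i(t^{ij}V_j-t^{0i})+\Gamma^2(\vv\Delta\cdot\vv V)f\big]\,,
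\ee
taken at $\vv\kappa_1+\vv\kappa_2$. Division by $m\Gamma^2=m/(1-\vv V^2)$ yields (\ref{rest}).

\end{document}
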